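\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\ig{\Delta_G}
\newcommand\diam{\mathrm{diam}}
\newcommand\sd{\mkern1.5mu{:}\mkern1.5mu}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Intersection graphs of finite simple groups]{A short proof of the diameter bound for intersection graphs of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Freedman's theorem that the intersection graph of a non-abelian finite simple group, other than the monster, has diameter at most $5$, with equality for the baby monster and otherwise only for some unitary groups of odd prime dimension. The theorem was first stated without excluding the monster, and in that form it is false. Our argument also proves the corrected assertion that the graph of the monster has diameter $5$ or $6$. We do not decide between these two values.
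\end{abstract}

\maketitle

\section{Introduction}

The \emph{intersection graph} $\ig$ of a finite group $G$ has a vertex for each subgroup other than $1$ and $G$. We say that two subgroups \emph{meet} if their intersection is nontrivial, and distinct vertices are adjacent when they meet. Distance in $\ig$ is denoted by $d$, and the diameter by $\diam(\ig)$.

The study of this graph began with Cs\'ak\'any and Poll\'ak \cite{csakany}. For non-abelian simple $G$, Shen \cite{shen} established connectedness and asked about bounds on the diameter. The bound $64$ follows from work of Herzog, Longobardi and Maj \cite{herzog}, and Ma \cite{ma} improved it to $28$. Freedman \cite{freedman} then obtained the bound $5$ and showed that the baby monster $\mathbb{B}$ attains it.

Freedman's treatment of the monster $\mathbb{M}$ relied on the claim in \cite{holmes} that $\mathrm{L}_2(59)$ is a subgroup of $\mathbb{M}$. Dietrich, Lee, Pisani and Popiel \cite[Theorem 1.1]{dlpp} have since shown that there is no such subgroup, and that $59 \sd 29$ is maximal in $\mathbb{M}$. Freedman corrected his theorem accordingly in \cite[\S3.2]{freedman2}. The purpose of this paper is to give a simpler proof of the whole of the corrected theorem, which reads as follows.

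\begin{thm}
\label{thm:main}
The following hold for every non-abelian finite simple group $G$.
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item If $G \not\cong \mathbb{M}$, then $\ig$ is connected and $\diam(\ig) \le 5$.
\item $\diam(\Delta_{\mathbb{B}}) = 5$.
\item If $\diam(\ig) = 5$, then $G$ is $\mathbb{B}$, $\mathbb{M}$, or $\mathrm{U}_n(q)$ for some odd prime $n$ and prime power $q$.
\item $\Delta_{\mathbb{M}}$ is connected, and its diameter is $5$ or $6$.
\end{enumerate}
\end{thm}

\begin{rem}
The original statement \cite[Theorem 1.1]{freedman} consists of (i)--(iii) with no exception for $\mathbb{M}$. It therefore implies that $\diam(\Delta_{\mathbb{M}}) \le 4$, and so it is false by (iv). The exception is not a cost of our method: under the premise used in \cite{freedman}, that $\mathbb{M}$ has no maximal subgroup of odd order, Proposition~\ref{prop:even} would give the missing bound at once. One part of the original statement is neither proved nor refuted here, namely that $\diam(\Delta_{\mathbb{M}}) \le 5$. As far as we know, this is open.
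\end{rem}

\begin{rem}
Like \cite{freedman}, we start from the Liebeck--Saxl list of maximal subgroups of odd order. We then apply one elementary statement about group actions, Proposition~\ref{prop:action}, to all of the infinite families, and also to $\mathrm{M}_{23}$ and $\mathbb{B}$. In the unitary case, a transvection or a diagonal matrix replaces the matrix calculations, the order estimates and the result of Halasi, Liebeck and Mar\'oti used in \cite{freedman}. We need neither the theorem of \cite{csakany} on alternating groups nor an analysis of fixed-point-free elements of linear groups. Finally, one crude count gives the lower bounds for both $\mathbb{B}$ and $\mathbb{M}$, without computing normalisers inside their maximal subgroups.

Several ideas come from earlier work. Proposition~\ref{prop:even} is the dihedral argument of \cite{herzog}. The use of the stabiliser of a pair in Proposition~\ref{prop:action}, and the observation that a Singer normaliser in $\mathrm{L}_n(q)$ meets every point stabiliser, are taken from arguments of Cameron in \cite{freedman}. Paths through two point stabilisers, the use of $\mathrm{Fi}_{23}$, the treatment of $\mathrm{Th}$, and the idea of separating two subgroups of order $47$ by counting are due to Freedman. The subgroup $\mathrm{M}_{22}$ of $\mathrm{M}_{23}$ was used for the same purpose by Shen.
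\end{rem}

\section{Proof of Theorem \ref{thm:main}}

From now on, $G$ is a non-abelian finite simple group. We call a subgroup \emph{odd} or \emph{even} according to its order. We first record the results that we quote.

\begin{thm}[{\cite[Theorem 2]{liebecksaxl}, with \cite[Table 1]{dlpp} for $\mathbb{M}$}]
\label{thm:odd}
If $M$ is an odd maximal subgroup of $G$, then one of the following holds.
\begin{enumerate}[label={(\alph*)},font=\upshape]
\item $G = A_m$ with $m \ge 7$ prime, and $|M| = m(m-1)/2$.
\item $G = \mathrm{L}_2(q)$ with $q \equiv 3 \pmod 4$, and $M$ is the stabiliser of a point of the projective line.
\item $G = \mathrm{L}_n(q)$ or $\mathrm{U}_n(q)$ with $n$ an odd prime, and $M$ is the normaliser of a Singer subgroup.
\item $(G,M)$ is $(\mathrm{M}_{23}, 23 \sd 11)$, $(\mathrm{Th}, 31 \sd 15)$, $(\mathbb{B}, 47 \sd 23)$ or $(\mathbb{M}, 59 \sd 29)$.
\end{enumerate}
\end{thm}

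The subgroup in (c) has the following standard description \cite[\S4.3]{kl}. Let $F$ be $\mathbb{F}_q$ in the linear case and $\mathbb{F}_{q^2}$ in the unitary case. The natural module can be identified with the field extension $V$ of $F$ of degree $n$ in such a way that $M$ consists of the elements of $G$ induced by maps
\[
x \mapsto a x^{\sigma}, \qquad a \in V^{\times},\ \sigma \in \mathrm{Gal}(V/F).
\]
In the unitary case the form is $(x,y) = \mathrm{Tr}_{V/F}(xy^{q^n})$. Let $\phi$ be a generator of $\mathrm{Gal}(V/F)$. It permutes a normal basis as an $n$-cycle, so $\det \phi = 1$, and in the unitary case it preserves the form.

For the sporadic groups we use the \textsc{Atlas} \cite{atlas} and the lists of maximal subgroups in \cite{wilson} and, for $\mathbb{M}$, in \cite[Table 1]{dlpp}. In particular, let $G$, $p$ and $r$ be as below, where $H$ denotes a subgroup of order $r$.
\[
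\begin{array}{c|c|c|c|l}
G & p & r & |C_G(H)| & \text{maximal subgroups of order divisible by } r \\ \hline
\mathbb{B} & 47 & 23 & 46 & 47 \sd 23, \quad \mathrm{Fi}_{23}, \quad 2^{1+22}.\mathrm{Co}_2 \\
\mathbb{M} & 59 & 29 & 87 & 59 \sd 29, \quad \mathrm{PGL}_2(29), \quad 3.\mathrm{Fi}_{24}
\end{array}
\]
Each entry in the last column is a single conjugacy class of subgroups of order less than $10^{25}$, while $|G| > 4 \cdot 10^{33}$. Moreover, $H$ is a Sylow subgroup of $G$, and every maximal subgroup of order divisible by $p$ has shape $p \sd r$.

\begin{prop}
\label{prop:even}
Any two even vertices of $\ig$ are at distance at most $2$. Hence if every vertex is within distance $k$ of an even vertex, then $\diam(\ig) \le 2k+2$.
\end{prop}

\begin{proof}
Choose an involution in each of the two vertices. These involutions generate a cyclic or dihedral group, which is proper in $G$ and meets both vertices.
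\end{proof}

\begin{prop}
\label{prop:action}
Let $G$ act on a finite set $\Omega$, with no point fixed by all of $G$.
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item If $|\Omega|$ is odd and each odd maximal subgroup meets every point stabiliser, then $\diam(\ig) \le 4$.
\item Let $k \in \{0,1\}$. If any two point stabilisers meet, and each odd maximal subgroup is within distance $k$ of some point stabiliser, then $\diam(\ig) \le 4+k$.
\end{enumerate}
\end{prop}

\begin{proof}
Every vertex lies in a maximal subgroup. So it suffices to bound the distance between maximal subgroups $M_1$ and $M_2$, by $2$ in (i) and by $2+k$ in (ii). By Proposition~\ref{prop:even}, we may take $M_1$ to be odd.

(i) The subgroup $M_2$ meets some point stabiliser $G_\alpha$. This is a hypothesis if $M_2$ is odd, and otherwise holds because an involution fixes a point of any set of odd size. As $M_1$ also meets $G_\alpha$, we get $d(M_1,M_2) \le 2$.

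(ii) If $M_2$ is odd, then $d(M_1,M_2) \le k+1+k \le 2+k$. Otherwise, choose an involution $t \in M_2$ and a point $\alpha$ with $d(M_1,G_\alpha) \le k$. Let $K$ be the setwise stabiliser of $\{\alpha,\alpha^t\}$. Then $K \ne G$, since $G$ has no orbit of size $1$ or $2$. As $K$ contains both $t$ and $G_\alpha \cap G_{\alpha^t} \ne 1$, it meets $M_2$ and $G_\alpha$. Thus $d(M_1,M_2) \le k+2$.
\end{proof}

\begin{prop}
\label{prop:lower}
If $G$ is $\mathbb{B}$ or $\mathbb{M}$, then $\diam(\ig) \ge 5$.
\end{prop}

\begin{proof}
Let $M$ be a maximal subgroup of shape $p \sd r$, and let $P$ be its subgroup of order $p$. Every maximal subgroup containing $P$ normalises $P$, and so equals $M$. As $|P|$ and $|M:P|$ are prime, $M$ is the only neighbour of $P$. It is therefore enough to find $g \in G$ with $d(M,M^g) \ge 3$, for then $d(P,P^g) \ge 5$.

Let $\mathcal{X}$ be the set of maximal subgroups that meet $M$. A member of $\mathcal{X}$ containing $P$ is $M$ itself, so every member contains one of the $p$ subgroups $H$ of order $r$ in $M$. The maximal subgroups containing a given $H$ lie in three conjugacy classes. By Sylow's theorem, those in any one class form a single $N_G(H)$-orbit, whose size is at most
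\[
|N_G(H):H| \le (r-1)\,|C_G(H):H| \le 84.
\]
Hence $|\mathcal{X}| \le 59 \cdot 3 \cdot 84 < 15000$.

If $d(M,M^g) \le 2$, then some maximal subgroup $J$ meets both $M$ and $M^g$. Thus $J = K^g$ with $J, K \in \mathcal{X}$. For a fixed pair $(J,K)$, the solutions $g$ of this equation, if there are any, form a coset of $N_G(K) = K$. So the number of $g$ with $d(M,M^g) \le 2$ is less than
\[
15000^2 \cdot 10^{25} = 2.25 \cdot 10^{33} < |G|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If all maximal subgroups of $G$ are even, then $\diam(\ig) \le 4$ by Proposition~\ref{prop:even}. So let $G$ be one of the groups in Theorem~\ref{thm:odd}, and let $M$ be an arbitrary odd maximal subgroup of $G$.

\medskip
\noindent (i) $G = A_m$ or $\mathrm{M}_{23}$. Take the natural action, of odd degree $m$ or $23$. As $|M|$ exceeds the degree, $M$ meets every point stabiliser. Proposition~\ref{prop:action}(i) gives $\diam(\ig) \le 4$.

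\medskip
\noindent (ii) $G = \mathrm{L}_2(q)$, with $q \equiv 3 \pmod 4$. In the action on the projective line, $M$ is a point stabiliser, and the stabiliser of two distinct points has order $(q-1)/2 > 1$. Proposition~\ref{prop:action}(ii), with $k = 0$, gives $\diam(\ig) \le 4$.

\medskip
\noindent (iii) $G = \mathrm{L}_n(q)$, with $n$ an odd prime. Let $\Omega$ be the set of one-dimensional subspaces of $V$. Its size $1+q+\cdots+q^{n-1}$ is odd. For $v \in V^\times$, the map $x \mapsto v(x/v)^{\phi}$ is conjugate to $\phi$ in $\mathrm{GL}(V)$ and fixes $v$. It therefore induces a non-identity element of $M$ that fixes $\langle v \rangle$. Proposition~\ref{prop:action}(i) gives $\diam(\ig) \le 4$.

\medskip
\noindent (iv) $G = \mathrm{U}_n(q)$, with $n$ an odd prime. Again let $\Omega$ be the set of all one-dimensional subspaces of $V$. The map $\phi$ induces a non-identity element of $M$ that fixes $\langle 1 \rangle \in \Omega$. Any two points of $\Omega$ lie in a two-dimensional subspace $W$, and we claim that some non-scalar element of $\mathrm{SU}(V)$ acts on $W$ as a scalar.

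If $W^\perp$ contains a vector $w \ne 0$ with $(w,w) = 0$, take the transvection $x \mapsto x + c(x,w)w$, where $c \in F^\times$ and $c + c^q = 0$. Otherwise $\dim W^\perp = 1$, since a Hermitian space of dimension at least $2$ over a finite field has a nonzero isotropic vector. Then $n = 3$ and $V = W \oplus W^\perp$, and $q \ge 3$ because $G$ is simple. Choose $\lambda \in F^\times$ of order $q+1$, and take the map that acts as $\lambda$ on $W$ and as $\lambda^{-2}$ on $W^\perp$. It is non-scalar since $\lambda^3 \ne 1$.

Thus any two point stabilisers meet. Proposition~\ref{prop:action}(ii), with $k = 1$, gives $\diam(\ig) \le 5$.

\medskip
\noindent (v) $G = \mathrm{Th}$. A vertex contained in $M$ has a subgroup of order $3$, $5$ or $31$. Those of order $3$ or $5$ have even centralisers in $G$. Those of order $31$ are Sylow subgroups, and so lie in conjugates of the maximal subgroup $2^5.\mathrm{L}_5(2)$. Hence every vertex meets an even vertex, and $\diam(\ig) \le 4$ by Proposition~\ref{prop:even}.

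\medskip
\noindent (vi) $G = \mathbb{B}$. Let $G$ act on the cosets of $L = \mathrm{Fi}_{23}$. Since $|L|^2 > 10^{37} > |G|$, any two conjugates of $L$ meet. By Sylow's theorem for the prime $23$, some conjugate of $L$ meets $M$. Proposition~\ref{prop:action}(ii), with $k = 1$, and Proposition~\ref{prop:lower} give $\diam(\ig) = 5$.

\medskip
\noindent (vii) $G = \mathbb{M}$. By Sylow's theorem for the prime $29$, some conjugate of the even subgroup $3.\mathrm{Fi}_{24}$ meets $M$. So every vertex is within distance $2$ of an even vertex. Propositions~\ref{prop:even} and~\ref{prop:lower} give $5 \le \diam(\ig) \le 6$.

\medskip
Only in cases (iv), (vi) and (vii) can the diameter exceed $4$, and only in case (vii) can it exceed $5$. This proves all four parts of the theorem.
\end{proof}

\end{document}
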